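\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\RH}{\mathrm{RH}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\Large \bf Inverse scattering for energy dependent spectral problems of arbitrary degree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip.8cm

\begin{abstract}
\noindent We solve the inverse scattering problem on the line for the Schr\"odinger equation that depends on the spectral parameter through a general monic polynomial of degree $N\ge3$. The $N$ coefficients are recovered from a Riemann-Hilbert problem with $\lfloor N/2\rfloor$ unknown phases. The method applies to all rapidly decreasing potentials of Gevrey index $s<N/(N-2)$, without smallness assumptions. For such data it solves, locally in time, the $N$-component analogues of the Kaup-Boussinesq and Korteweg-de Vries equations. The index is sharp: at $s=N/(N-2)$ there are real, compactly supported potentials with unbounded discrete spectrum, from which no Schwartz solution issues. We also construct real multi-breather solutions that are regular for all $x$ and $t$.

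\vskip.4cm
\noindent {\bf PACS}: 02.30.Ik, 02.30.Zz, 05.45.Yv

\vskip.4cm
\noindent {\bf Key Words}: Energy Dependent Potentials, Riemann-Hilbert Problem, Gevrey Classes, Breathers.
\end{abstract}

\section{Introduction}

The Korteweg-de Vries (KdV) and Kaup-Boussinesq (KB) models of shallow water are the first two members of a sequence of integrable systems, introduced by Mart\'{\i}nez Alonso \cite{MA} and by Antonowicz and Fordy \cite{AF}. Their Lax pair is
\begin{align}
\psi_{xx}&=(U-\lambda^N)\psi, & U&=\sum_{j=0}^{N-1}\lambda^ju_j(x,t),\label{Lx}\\
\psi_t&=-B\psi_x+\tfrac12B_x\psi, & B&=\left[\lambda^n(1-\lambda^{-N}U)^{-1/2}\right]_+ .\label{Lt}
\end{align}
Here $[\,\cdot\,]_+$ is the polynomial part at infinity, and we take $1\le n\le N$. The compatibility condition
\begin{equation}\label{flow}
U_t=\tfrac12B_{xxx}-2(U-\lambda^N)B_x-U_xB
\end{equation}
is a system of $N$ equations for $u_0,\dots,u_{N-1}$. For $N=n=1$ it is the KdV equation. For $N=2$, $n=1$ and $U=\lambda u+\eta-\frac14u^2$ it is the KB system \cite{K}
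\[
u_t+\eta_x+uu_x=0,\qquad \eta_t-\tfrac14u_{xxx}+(u\eta)_x=0 .
\]
Thus the flows $n=N$ generalize KdV, and the flows $n=N/2$ generalize KB.

The inverse problem for $N=2$ has a long history \cite{JJ76,K,SS95,SS96,LSS,HM}. Our point of departure is the paper of Ivanov and Lyons \cite{IL}, continued in \cite{HL}. It reduces the problem to a Riemann-Hilbert problem (RHP) with one unknown phase, which is fixed by a condition at $\lambda=0$. It also finds a breather that blows up periodically in time.

Much less is known for $N\ge3$, and the spectral theory of (\ref{Lx}) appears in the recent list of problems \cite[Section 5.5]{BKM}. Jaulent and Jean \cite{JJ81} treated even $N$ with $\deg U\le N/2$, in which case the Jost solutions differ from plane waves by bounded factors. For first order systems with rational spectral dependence see \cite{Z95}. Ma\~nas, Mart\'{\i}nez Alonso and Medina \cite{MMM} showed that solutions of (\ref{flow}) arise when some of the KdV times are made functions of the others; see also \cite{KMM}. Our unknown phases play the role of those dependent times. We know of no inverse scattering theory for a general decaying $U$ of degree $N-1$. The obstacle is that the phase shift of the Jost solutions grows like $\lambda^{N/2-1}$ and is complex on the continuous spectrum, even when the $u_j$ are real.

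For $s>1$ let $\cS^s$ consist of the functions $u$ in the Schwartz class $\cS$ such that $\sup|u^{(j)}|\le C^{j+1}j!^s$ for some $C$ and all $j$. We write $U\in\cS^s$ if all $u_j$ belong to $\cS^s$. They may be complex unless we call $U$ real. A \emph{Schwartz solution} of (\ref{flow}) is a solution that is a $C^1$ function of $t$ with values in $\cS$, on a non-degenerate interval containing $0$. We prove the following for every $N\ge3$.

\begin{itemize}
\item If $s<N/(N-2)$, every $U\in\cS^s$ has bounded discrete spectrum and is recovered uniquely from an RHP (Theorems \ref{T:as} and \ref{T:inv}). For $s=N/(N-2)$ the discrete spectrum can be unbounded (Theorem \ref{T:sharp}).
\item The system (\ref{flow}) has a Schwartz solution for every real initial value in $\cS^s$ \emph{if and only if} $n\in\{N/2,N\}$ and $s<N/(N-2)$. The solution is then unique and is given by the RHP (Theorem \ref{T:cauchy}).
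\item The flows $n\in\{N/2,N\}$ have real reflectionless multi-breather solutions without singularities (Theorem \ref{T:sol}).
\end{itemize}

Several tools are borrowed. We encode spectral data in a space of functions, as in \cite{SW}, and remove a large disc from the spectral plane, as in \cite{Z89,BM}. The singular integral equations and their conjugation by a scalar function follow \cite{BC,DZ}. Optimal truncation for Gevrey coefficients is familiar from adiabatic theory \cite{Ne}. Gevrey thresholds are also known for linear dispersive equations with complex lower order terms \cite{KB}.

\section{The spectral problem}

Let $N\ge3$. Put $z=\lambda$, $m=N/2$ if $N$ is even, and $z^2=\lambda$, $m=N$ if $N$ is odd. We use the notation
\[
k=z^m,\qquad \gamma=1-\frac2N,\qquad D_\pm=\{z:\pm\im k>0\},\qquad \Gamma=\{z:k\in\R\}.
\]
Then $k^2=\lambda^N$, and $s<N/(N-2)$ means $\gamma<1/s$. The contour $\Gamma$ consists of $2m$ rays, oriented as the boundary of $D_+$. Superscripts $\pm$ denote boundary values from $D_\pm$, and $\sigma_1,\sigma_3$ are the Pauli matrices.

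Let $U\in\cS$. For $z\in\overline{D}_\pm$ the Jost solutions are defined by
\[
\psi_\pm\sim e^{\pm ikx}\quad(x\to+\infty),\qquad \phi_\pm\sim e^{\mp ikx}\quad(x\to-\infty).
\]
They are analytic in $D_\pm$ and continuous in $\overline D_\pm$. For instance, $\mu=\psi_+e^{-ikx}$ satisfies
\begin{equation}\label{volt}
\mu(x)=1+\int_x^\infty\frac{e^{2ik(x'-x)}-1}{2ik}\,U\mu\,dx'.
\end{equation}
The kernel is bounded by $1/|k|$, and $\|U\|_{L^1}/|k|=O(|k|^\gamma)$. Gronwall's inequality gives, for two integrable potentials,
\begin{equation}\label{crude}
|\mu|\le e^{\|U\|_{L^1}/|k|},\qquad
|\mu-\tilde\mu|\le\frac{\|U-\tilde U\|_{L^1}}{|k|}\,e^{(\|U\|_{L^1}+\|\tilde U\|_{L^1})/|k|}.
\end{equation}
Corresponding bounds for $\mu_x$ follow by differentiating (\ref{volt}).

For any solution $\psi$ of (\ref{Lx}), the vector $Y=\Lambda^{-1}(\psi,\psi_x)^T$ obeys
\begin{equation}\label{sys}
Y_x=\left[ik\sigma_3+\frac U{2ik}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\right]Y,
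\qquad \Lambda=\begin{pmatrix}1&1\\ik&-ik\end{pmatrix}.
\end{equation}
Hence, for $|z|\ge1$,
\begin{equation}\label{gron}
|Y(x)|\le|Y(x')|\exp\left(|x-x'|\,|\im k|+C|k|^\gamma\right).
\end{equation}

With $W[f,g]=fg_x-f_xg$, set $a_\pm=\pm W[\phi_\pm,\psi_\pm]/(2ik)$. On $\Gamma\setminus\{0\}$ we have
\[
\phi_\pm=a_\pm\psi_\mp+b_\pm\psi_\pm,\qquad
\mathbf T=\begin{pmatrix}a_+&b_-\\b_+&a_-\end{pmatrix},\qquad \det\mathbf T=1 .
\]
The reflection coefficients are $r_\pm=b_\pm/a_\pm$. On $\Gamma$, the coefficient matrix of the equation for $e^{-ikx\sigma_3}Y$ has $L^1$ norm $O(|k|^\gamma)$, and the $L^1$ norms of its $z$-derivatives grow polynomially. Therefore
\begin{equation}\label{Tder}
|\partial_z^j\mathbf T|\le C_je^{C_j|k|^\gamma},\qquad z\in\Gamma,\ |z|\ge1 .
\end{equation}

The eigenvalues $z_j$ are the zeros of $a_\pm$ in $D_\pm$. They are isolated, since by Theorem \ref{T:as} below $a_\pm$ does not vanish identically in any sector. Suppose that $z_j$ has multiplicity $l$. Comparing Cauchy data at one point, we find a polynomial $\beta(z)$, independent of $x$, with $\phi_\pm-\beta\psi_\pm=O((z-z_j)^l)$. Let $R_j(z)$ be the principal part of $\beta/a_\pm$ at $z_j$. The \emph{scattering data} are $r_\pm$, $z_j$ and $R_j$.

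Now define
\[
\Psi=\begin{cases}(\psi_+,\ \phi_+/a_+),&z\in D_+,\\ (\phi_-/a_-,\ \psi_-),&z\in D_-,\end{cases}
\qquad F=\begin{pmatrix}\Psi\\ \Psi_x\end{pmatrix},\qquad \det F=-2ik,
\]
and
\begin{equation}\label{W}
\cW=\{h(z)F(x,z):\ h\text{ an entire row vector}\}.
\end{equation}
The transfer matrices of (\ref{Lx}) are entire and unimodular, so $\cW$ does not depend on $x$. For odd $N$ there is the reduction
\begin{equation}\label{par}
\Psi(x,-z)=\Psi(x,z)\sigma_1 .
\end{equation}

We say that $U$ is of \emph{finite type} if for each $z_0\in\Gamma$ there is $l$ such that $|a_\pm(z)|\ge|z-z_0|^l$ for $z\in D_\pm$ near $z_0$. Every exponentially decaying potential is of finite type, because $ka_\pm$ then continues analytically across $\Gamma$. Multiple eigenvalues, spectral singularities and a resonance at $\lambda=0$ are all allowed.

\begin{lemma}\label{L:data}
For potentials of finite type the scattering data determine $\cW$. Namely, $\cW$ consists of the vectors $f=(f_1,f_2)$, meromorphic off $\Gamma$, with the following properties.
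\begin{enumerate}
\item[(i)] Apart from a discrete set of points, near which it grows at most like a power of the inverse distance, $f$ has continuous boundary values on $\Gamma$, and
\[
f_2^+-f_2^-=r_+f_1^+,\qquad f_1^+-f_1^-=-r_-f_2^- .
\]
\item[(ii)] The poles of $f$ lie among the $z_j$. At $z_j\in D_+$ the functions $f_1$ and $f_2-R_jf_1$ are analytic. At $z_j\in D_-$ the functions $f_2$ and $f_1-R_jf_2$ are analytic.
\item[(iii)] $f_1^+$ and $(f_1^+-f_2^-)/k$ are bounded on bounded parts of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\lambda$ and $k\in\R$ are treated as independent in (\ref{volt}), the solution is $C^1$ in $k$. So the Wronski matrix $\hat F$ of $\psi_+$ and $(\psi_+-\psi_-)/k$ is locally bounded on $\Gamma$, and $\det\hat F=2i$. It follows that the rows of $F$, and hence all elements of $\cW$, satisfy (i)--(iii).

Conversely, let $f$ satisfy (i)--(iii) and put $h=fF^{-1}$. By (i), $h$ has no jump. The column operation in (ii) makes $f$ and $F$ analytic at $z_j$ without changing $\det F$, so $h$ is analytic there. At the exceptional points of $\Gamma$ it has at most poles, because $U$ is of finite type. On $\Gamma$ we have $h=(f_1^+,(f_1^+-f_2^-)/k)\hat F^{-1}$, which is locally bounded. Hence $h$ is entire.
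\end{proof}

From now on we work with $\cW$, and finite type is not assumed.

\section{Asymptotic behaviour of the Jost solutions}

Let $\cP$ be the complex span of $k\lambda^{-j}$, $1\le j\le\lfloor N/2\rfloor$. It consists of all polynomials in $z$ of degree less than $m$ if $N$ is even, and of the odd ones if $N$ is odd. Its elements are $O(|k|^\gamma)$. Put $V=U/k^2$ and
\begin{equation}\label{phase}
\omega_U(x)=\int_x^\infty\left[k-k\sqrt{1-V}\right]_+dx'\in\cP,\qquad \theta=kx+\omega_U,
\end{equation}
where the polynomial part is taken in $z$. Finally, let $M=\Lambda^{-1}Fe^{-i\theta\sigma_3}$, so that $\det M=1$.

\begin{theorem}\label{T:as}
Let $U\in\cS^s$ with $s<N/(N-2)$. As $z\to\infty$ in $\overline D_\pm$, uniformly in $x\in\R$,
\begin{equation}\label{as}
a_\pm=e^{\pm i\omega_U(-\infty)}\left(1+O(z^{-1})\right),\qquad M=I+O(z^{-1}).
\end{equation}
In particular, the zeros of $a_\pm$ form a bounded set. Moreover, there is $c>0$ such that for every $j$
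\begin{equation}\label{rdec}
|\partial_z^jb_\pm|+|\partial_z^jr_\pm|=O\left(e^{-c|k|^{1/s}}\right),\qquad z\to\infty,\ z\in\Gamma .
\end{equation}
For arbitrary $U\in\cS$, the relations (\ref{as}) hold along the rays $k\in i\R$.
\end{theorem}

\begin{proof}
The function
\[
e_\pm=\exp\left(\pm ikx\mp ik\int_x^\infty y_\pm\,dx'\right)
\]
solves (\ref{Lx}) with $U$ replaced by $U-k^2\cE_\pm$, where
\begin{equation}\label{ric}
\cE_\pm=V+2y_\pm+y_\pm^2\pm\frac{y_\pm'}{ik}.
\end{equation}
We choose $y_\pm$ so that $\cE_\pm$ is very small. Put
\[
\|y\|_{(l)}=\sum_{j=0}^l\frac{\tau^j}{j!^s}\left(\|y^{(j)}\|_{L^1}+\|y^{(j)}\|_{L^\infty}\right).
\]
These norms are submultiplicative by Leibniz' rule, and $\|y'\|_{(l-1)}\le\tau^{-1}l^s\|y\|_{(l)}$. For $u\in\cS^s$, integrating $\int(1+x^2)|u^{(j)}|^2dx$ by parts $j$ times shows that $\|u^{(j)}\|_{L^1}\le C^{j+1}j!^s$. So for a small fixed $\tau$ we have $\varepsilon:=\|V\|_{(\infty)}=O(1/\lambda)$. We take $z$ so large that $\varepsilon\le\frac14$.

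Let $J=\lfloor(\tau|k|/2)^{1/s}\rfloor$, so that $\|y'/k\|_{(l-1)}\le\frac12\|y\|_{(l)}$ for $l\le J$. Define
\[
y_0=0,\qquad y_{j+1}=-\frac12\left(V+y_j^2\pm\frac{y_j'}{ik}\right).
\]
By induction, for $j<J$,
\[
\|y_j\|_{(J-j)}\le\varepsilon,\qquad \|y_{j+1}-y_j\|_{(J-j-1)}\le2^{-j}\varepsilon .
\]
Take $y_\pm=y_{J-1}$. Then $\cE_\pm=2(y_{J-1}-y_J)$, and
\begin{equation}\label{res}
\|y_\pm\|_{(1)}=O(1/\lambda),\qquad \|\cE_\pm\|_{(0)}=O\left(e^{-c|k|^{1/s}}\right).
\end{equation}
With $y_*=\sqrt{1-V}-1$, equation (\ref{ric}) reads
\[
(y_\pm-y_*)(2+y_\pm+y_*)=\cE_\pm\mp y_\pm'/(ik).
\]
Hence $\|k(y_\pm-y_*)\|_{(0)}=O(1/\lambda)$. Since $\|ky_*-[ky_*]_+\|_{(0)}=O(1/z)$, we obtain
\[
e_\pm=e^{\pm i\theta}\left(1+O(z^{-1})\right),\qquad \partial_xe_\pm=\pm ike^{\pm i\theta}\left(1+O(z^{-1})\right).
\]

Let $z\in\overline D_+$; the other case is symmetric. The function $e_+$ is the right Jost solution for $U-k^2\cE_+$. The left Jost solution for $U-k^2\cE_-$ is $c_0e_-$, where
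\[
c_0=\exp\Big(-ik\int_\R y_-\,dx\Big)=e^{i\omega_U(-\infty)}\left(1+O(z^{-1})\right).
\]
By (\ref{crude}) and (\ref{res}), the functions $(\psi_+-e_+)e^{-ikx}$, $(\phi_+-c_0e_-)e^{ikx}$ and their $x$-derivatives are
\[
O\left(\exp(C|k|^\gamma-c|k|^{1/s})\right).
\]
Because $\gamma<1/s$, this error absorbs any further factor $e^{O(|k|^\gamma)}$. Taking Wronskians gives (\ref{as}).

On $\Gamma$, both entries of $2ikb_+=W[\psi_-,\phi_+]$ are multiples of $e_-$ up to an error of the same size. This gives (\ref{rdec}) for $j=0$, and $b_-$ is treated alike. For the derivatives we use (\ref{Tder}), (\ref{as}) and the interpolation inequality
\begin{equation}\label{interp}
\|b^{(j)}\|_\infty^2\le C_j\|b\|_\infty\left(\|b\|_\infty+\|b^{(2j)}\|_\infty\right)
\end{equation}
on intervals of unit length.

Finally, let $U\in\cS$ and $k\in i\R$. Then $(2\pm\partial_x/(ik))^{-1}$ is convolution with a kernel of $L^1$ norm $\frac12$. A contraction argument solves $\cE_\pm=0$ exactly, with $\|y_\pm\|_{(1)}=O(1/\lambda)$, and (\ref{as}) follows as before.
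\end{proof}

\section{The discrete spectrum at the critical index}

The next example resembles a laser: an amplifying layer is placed between two weak mirrors.

\begin{theorem}\label{T:sharp}
There is a real, compactly supported $U\in\cS^{N/(N-2)}$ with a sequence of eigenvalues along which $|k|\to\infty$ and $|\im k|\asymp|k|^\gamma$.
\end{theorem}

We shall use the following fact twice.

\medskip\noindent
$(*)$ \emph{Suppose that a sequence of subharmonic functions on a plane domain is locally uniformly bounded above and tends to $-\infty$ at each point of a segment. Then it tends to $-\infty$ locally uniformly.}

\medskip\noindent
Indeed, by Egorov's theorem the convergence is uniform on a compact set of positive length, and the two-constants theorem applies.

\begin{proof}
We work near the ray $\arg\lambda=2\pi/N$. Changing the sign of $k$ only interchanges the subscripts $\pm$. In this proof we may therefore take $k$ near the positive axis and $\lambda=e^{2\pi i/N}k^{2/N}$.

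Fix $1<s<1/\gamma$ and an even function $\chi\in\cS^s$, supported in $[-1,1]$, with $\chi\ge0$ and $\int\chi\,dx=1$. Put
\[
\xi_j=2^j,\qquad \ell_j=\xi_j^\gamma,\qquad v(x)=\chi(x)\sum_{j\ge1}e^{-\ell_j}\cos2\xi_jx .
\]
Then $v\in\cS^{1/\gamma}$, since $\sum_je^{-\ell_j}\xi_j^l\le C^{l+1}l!^{1/\gamma}$. Our potential is
\begin{equation}\label{laser}
U=\kappa v(x+2)+\kappa v(x-2)-\frac{2A}{\sin(2\pi/N)}\,\lambda^{N-1}\chi(x),
\end{equation}
with positive constants $\kappa$ and $A$ to be chosen. For compactly supported potentials, $k\mathbf T$ is entire.

\emph{The mirrors.} Let $a,b$ be the coefficients $a_+,b_+$ of the potential $\kappa v$. Its coefficient $b_-$ is $-b$, because $v$ is even. We have $2ikb=\kappa\int e^{-ikx}v\phi_+\,dx$. Thus for complex $|\kappa|<2$ and large $k$ with $\im k\ge0$,
\[
a=1+O(1/k),\qquad |b|\le e^{2\im k},\qquad 2ik\,\partial_\kappa b\big|_{\kappa=0}=\int e^{-2ikx}v\,dx .
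\]
Evaluate the last integral at $k_j=\xi_j+i\ell_j$, writing the cosines as exponentials. The resonant term is $\frac12e^{-\ell_j}\int\chi e^{2\ell_jx}dx\ge\frac12e^{-\ell_j}$. All other terms oscillate with frequency at least $\xi_j$. By the Paley-Wiener estimate for $\chi$, their sum is $O(\exp(2\ell_j-c\xi_j^{1/s}))$. Hence $|\partial_\kappa b(k_j)|\ge e^{-2\ell_j}$ at $\kappa=0$ for large $j$.

By Cauchy's inequality, the subharmonic functions $\kappa\mapsto\ell_j^{-1}\log|b(k_j)|$ do not tend to $-\infty$ locally uniformly. By $(*)$ we can fix $\kappa\in(0,1)$ and $C_0>0$ such that
\begin{equation}\label{mirror}
|b(k_j)|\ge e^{-C_0\ell_j}
\end{equation}
for infinitely many $j$. We keep only these $j$, and set $A=C_0+5$.

\emph{The amplifier.} Let $a^0_\pm,b^0_\pm$ belong to the last term of (\ref{laser}), and write $k=\xi_j+\ell_j\zeta$. The leading term of $\omega_U(-\infty)$ is $\frac k{2\lambda}\int u_{N-1}\,dx$. So Theorem \ref{T:as} gives
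\[
\log|a_+^0|=-(A+o(1))\ell_j
\]
locally uniformly for $\im\zeta>0$. The functions $\ell_j^{-1}\log|b^0_\pm|$ are locally uniformly bounded above in $\zeta\in\C$ by (\ref{gron}). For real $\zeta$ they tend to $-\infty$ by (\ref{rdec}). By $(*)$ they do so locally uniformly.

\emph{The eigenvalues.} The matrix $\mathbf T$ of (\ref{laser}) is the product of the matrices of the three pieces. This gives
\[
a_+=a^2a_+^0-b^2e^{8ik}a_-^0+abe^{4ik}(b_-^0-b_+^0).
\]
Since $a^0_+a^0_-=1+b^0_+b^0_-$, we have, locally uniformly for $\im\zeta>0$,
\[
H_j(\zeta):=\frac{a_+}{a_+^0}=1+o(1)-(1+o(1))\frac{b^2e^{8ik}}{(a_+^0)^2}.
\]
The last term has modulus at most $\exp((2A-4\im\zeta+o(1))\ell_j)$, so $H_j\to1$ near $\zeta=iA$. On the other hand, (\ref{mirror}) gives $|H_j(i)|\ge e^{\ell_j}$ for large $j$.

Take a disc that contains $i$ and $iA$ and has its closure in the upper half-plane. Suppose that infinitely many $H_j$ had no zero in it. The corresponding functions $\ell_j^{-1}\log|H_j|$ would be harmonic and uniformly bounded above, and would tend to $0$ on an open set. By Harnack's theorem and unique continuation they would tend to $0$ at $\zeta=i$, a contradiction. So $a_+$ has a zero in this disc for all large $j$ under consideration.
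\end{proof}

\section{The $t$-dependence of the scattering data}

Let $U$ be a Schwartz solution of (\ref{flow}), and put $\Omega=k\lambda^n$. The operator $\partial_t+B\partial_x-\frac12B_x$ maps solutions of (\ref{Lx}) to solutions of (\ref{Lx}), and $B\to\lambda^n$ as $|x|\to\infty$. Comparison at infinity shows that it multiplies $\psi_\pm$ by $\pm i\Omega$ and $\phi_\pm$ by $\mp i\Omega$. So $\psi_\pm e^{\mp i\Omega t}$ and $\phi_\pm e^{\pm i\Omega t}$ solve both (\ref{Lx}) and (\ref{Lt}). Consequently
\begin{equation}\label{time}
a_\pm(t)=a_\pm(0),\qquad b_\pm(t)=b_\pm(0)e^{\mp2i\Omega t},\qquad \beta(t)=\beta(0)e^{\mp2i\Omega t},
\end{equation}
where $\phi_\pm=\beta\psi_\pm$ at an eigenvalue in $D_\pm$. The matrix $Fe^{-i\Omega t\sigma_3}$ obeys a linear equation in $t$ with coefficients polynomial in $z$. Therefore
\begin{equation}\label{Wt}
\cW(t)=\cW(0)\,e^{i\Omega t\sigma_3}.
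\end{equation}
The function $\Omega$ is real on $\Gamma$ exactly when $n=N/2$ or $n=N$. In these cases $\Omega=k^2$ or $\Omega=k^3$.

\section{The Riemann-Hilbert problem}

In this section $U\in\cS^s$ is fixed, $s<N/(N-2)$ and $n\in\{N/2,N\}$. For $x,t\in\R$ and a trial phase $\omega\in\cP$, put $\Theta=kx-\Omega t+\omega$.

\medskip\noindent
{\bf Problem $\RH(x,t,\omega)$.} \emph{Find $f\in\cW$ such that $g=fe^{-i\Theta\sigma_3}\to(1,1)$ as $z\to\infty$.}

\medskip
To compare with \cite{IL}, write $\cC\varphi(z)=\frac1{2\pi i}\int_\Gamma\frac{\varphi(z')}{z'-z}dz'$. If $ka_\pm$ has no zeros on $\Gamma$ and $R_j=c_j/(z-z_j)$, then Lemma \ref{L:data} turns the problem into
\begin{align}
g_1&=1+\sum_{z_j\in D_-}\frac{c_je^{-2i\Theta(z_j)}g_2(z_j)}{z-z_j}-\cC\left(r_-e^{-2i\Theta}g_2^-\right),\label{sie1}\\
g_2&=1+\sum_{z_j\in D_+}\frac{c_je^{2i\Theta(z_j)}g_1(z_j)}{z-z_j}+\cC\left(r_+e^{2i\Theta}g_1^+\right),\label{sie2}
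\end{align}
together with the condition
\begin{equation}\label{zero}
e^{i\omega}g_1^+-e^{-i\omega}g_2^-=O(z^m),\qquad z\to0,\ z\in\Gamma .
\end{equation}
For $m=1$ this is the system of \cite{IL}, in different notation. The problem is overdetermined for a given $\omega$, and its solvability selects the phase. We now return to general $\cW$.

\begin{proposition}\label{P:main}
There are $t_0,\varepsilon_0>0$ and a norm on $\cP$ with the following property. For every $x\in\R$ and $|t|\le t_0$ there is exactly one $\delta\in\cP$ with $\|\delta\|\le\varepsilon_0$ for which $\RH(x,t,\omega_U(x)+\delta)$ is solvable. The solution $f$ is unique. For $t=0$ we have $\delta=0$ and $f=\Psi$.
\end{proposition}

\begin{proof}
Let $R\ge8$ be large, $\|\delta\|=\max_{|z|=R}|\delta|$ and $\varepsilon_0=1/(8m)$. If $\|\delta\|<2\varepsilon_0$, then $|2\delta|\le\frac12|k|^\gamma$ for $|z|\ge1$. Let $\mathbb A$ be the annulus $R/2<|z|<2R$.

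Let $\mathcal X$ be the Banach space of triples $d=(w_+,w_-,E)$, where $w_\pm$ are functions on $\Gamma$ that vanish for $|z|\le1$ and $E$ is a matrix function on $\partial\mathbb A$. Its norm is
\[
\|d\|=\|e^{|k|^\gamma}w_+\|_\infty+\|e^{|k|^\gamma}w_-\|_\infty+\|E\|_\infty .
\]
For odd $N$ we also require $w_+(-z)=w_-(z)$ and $E(-z)=\sigma_1E(z)\sigma_1$. In Steps 1--3 we take $\|\delta\|<2\varepsilon_0$ and $\|d\|<2\varepsilon_1$. The small number $\varepsilon_1$ and all implied constants in these steps depend only on $N$.

\emph{Step 1: the jump near infinity.} Put $\rho_\pm=w_\pm e^{\pm2i\delta}$. These functions are $O(\|d\|)$ in $L^2\cap L^\infty$. The boundary operators $\cC_\pm$ of $\cC$ are bounded on $L^2(\Gamma)$. Hence the equations
\begin{equation}\label{L}
L_1=\binom10-\cC(\rho_-L_2^-),\qquad L_2=\binom01+\cC(\rho_+L_1^+)
\end{equation}
are uniquely solved by a Neumann series. The matrix $L=(L_1,L_2)$ is analytic in $(\delta,d)$, and
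\[
|L-I|\le C\|d\|\operatorname{dist}(z,\Gamma)^{-1/2}.
\]
This bound is integrable over $\partial\mathbb A$, so we may define
\begin{equation}\label{K}
K(z)=\frac1{2\pi i}\oint_{\partial\mathbb A}\frac{\left(Le^{i\delta\sigma_3}(I+E)\right)(z')}{z'-z}\,dz' .
\end{equation}
Then $K=e^{i\delta\sigma_3}+O(\|d\|)$ for $3R/4\le|z|\le3R/2$. In particular $|K-I|<\frac12$ on $|z|=R$.

\emph{Step 2: the circle.} Let $P_-$ be the orthogonal projection onto negative powers of $z$ in $L^2$ of the circle $|z|=R$, with normalized measure. The equation
\[
p=(1,1)-P_-\left(p(K-I)\right)
\]
has a unique solution. It is the only row vector in the exterior Hardy space with $p(\infty)=(1,1)$ for which $q=pK$ lies in the interior Hardy space. For $d=0$ it equals $(1,1)$. Hence $q=(e^{i\delta},e^{-i\delta})+O(\|d\|)$.

\emph{Step 3: the phase.} Let $\Pi$ denote the Taylor polynomial of degree $m-1$ at $z=0$, and set
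\begin{equation}\label{Phi}
\Phi(\delta,d)=\frac1{2i}\Pi(q_1-q_2)=\Pi\sin\delta+O(\|d\|).
\end{equation}
For odd $N$, uniqueness in Steps 1 and 2 gives $q(-z)=q(z)\sigma_1$. So $\Phi$ takes values in $\cP$ in all cases. On the ball $\|\delta\|\le\varepsilon_0$ the derivative of $\delta-\Pi\sin\delta$ has norm at most $m(\cosh\varepsilon_0-1)<\frac14$. The remainder in (\ref{Phi}) has derivative $O(\|d\|)$ by Cauchy's inequality. For small $\varepsilon_1$ the map $\delta\mapsto\delta-\Phi$ is therefore a contraction of this ball. So $\Phi$ has exactly one zero $\delta(d)$ there, and it is analytic in $d$.

\emph{Step 4: the actual data.} Take $R$ so large that $a_\pm\ne0$ for $|z|\ge R/8$. Let $\chi_R(|z|)$ be a smooth cut-off, equal to $0$ for $|z|\le R/8$ and to $1$ for $|z|\ge R/4$. Define $d(x,t)$ by
\begin{equation}\label{dxt}
w_\pm=\chi_Rr_\pm e^{\pm2i(\theta-\Omega t)},\qquad E=e^{-i\Omega t\sigma_3}M^{-1}-I .
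\end{equation}
Since $kx-\Omega t$ is real on $\Gamma$, Theorem \ref{T:as} lets us fix $R$, and then $t_0$, so that $\|d(x,t)\|<\varepsilon_1$ for all $x\in\R$ and $|t|\le t_0$.

For these data $\rho_\pm$ are Schwartz functions on each ray and vanish near $0$. Locally in $x$, the Neumann series then also converges in the norm $\|\varphi\|_{L^2}+\varsigma\|\varphi'\|_{L^2}$ if $\varsigma>0$ is small. For $\varphi$ vanishing near $0$ we have $\sup|\cC\varphi|\le C\|\varphi\|_{H^1}$ and $z\,\cC\varphi=\cC(z\varphi)-\frac1{2\pi i}\int_\Gamma\varphi$. It follows that $L$ is continuous up to $\Gamma$ and that
\begin{equation}\label{Linf}
L-I\ \text{ and its derivatives in }x,t,\delta\ \text{ are }O(z^{-1}),
\end{equation}
locally uniformly in $x$. By Liouville's theorem $\det L=1$.

Put $\Theta=\theta-\Omega t+\delta$. For $|z|>R/4$ the matrices $L$ and $Fe^{-i\Theta\sigma_3}$ have the same jump. So the numerator in (\ref{K}) is analytic there, and
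\[
K=Le^{i\Theta\sigma_3}F^{-1}\Lambda .
\]
Suppose that $f=hF$ solves the RHP. Then $p=gL^{-1}$ is analytic for $|z|>R/4$, with $p(\infty)=(1,1)$, and
\[
pK=h\Lambda=(h_1+ikh_2,\ h_1-ikh_2).
\]
Thus $p$ is the vector of Step 2, and $\Phi=0$.

Conversely, let $\Phi=0$. The function $q$ of Step 2 is continued by $pK$ to an entire function, and $q_1-q_2$ is divisible by $k$. Hence $h=q\Lambda^{-1}$ is entire, and
\begin{equation}\label{f}
f=hF=pLe^{i\Theta\sigma_3}
\end{equation}
solves the RHP. Finally, $\Psi$ solves $\RH(x,0,\omega_U(x))$ by (\ref{as}).
\end{proof}

\begin{theorem}\label{T:inv}
Let $U\in\cS^s$ with $s<N/(N-2)$.
\begin{enumerate}
\item[(a)] There is exactly one continuous curve $\omega:\R\to\cP$ with $\omega(+\infty)=0$ such that $\RH(x,0,\omega(x))$ is solvable for every $x$. It is $\omega_U$. The solution $f$ is unique, and
\begin{equation}\label{rec}
U=\lambda^N+\partial_x^2f_1/f_1 .
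\end{equation}
Hence $\cW$ determines $U$ within $\cS^s$. Two potentials of finite type in $\cS^s$ with the same scattering data coincide.
\item[(b)] If $\tilde U\in\cS$ has the same $\cW$ and the same $a_\pm$ as $U$, then $\tilde U=U$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The continuous function $\|\omega(x)-\omega_U(x)\|$ tends to $0$ at $+\infty$. By Proposition \ref{P:main} it takes no value in $(0,\varepsilon_0]$. So it vanishes identically, and $f=\Psi$. The last assertion follows from Lemma \ref{L:data}.

(b) Let $\delta=\omega_{\tilde U}(x)-\omega_U(x)$, and suppose that $\|\delta\|\le\varepsilon_0$. The vector $\tilde\Psi e^{-i\tilde\theta\sigma_3}L^{-1}$ is analytic for $|z|>R/4$. It is $O(e^{C|k|^\gamma})$, by (\ref{crude}) and the asymptotics of $\tilde a_\pm=a_\pm$. By the last statement of Theorem \ref{T:as} it tends to $(1,1)$ on the rays $k\in i\R$. These rays bound sectors of angle $\pi/m$, and $m\gamma<m$. By the Phragm\'en-Lindel\"of theorem the vector is bounded, hence analytic at infinity. Thus $\tilde\Psi$ solves the RHP, which forces $\delta=0$ and $\tilde\Psi=\Psi$. We conclude as in (a).
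\end{proof}

\section{The Cauchy problem}

The following version of the dressing argument allows for unknown phases. For two row vectors put $[f,\tilde f]=(f_1\tilde f_2-f_2\tilde f_1)/(-2ik)$.

\begin{lemma}\label{L:dress}
Let $\omega(x,t)\in\cP$ and $f=ge^{i\Theta\sigma_3}$ be smooth in $(x,t)$. Assume that $g-(1,1)$ and its $(x,t)$-derivatives are $O(z^{-1})$. Assume also that the bracket of any two among $f$ and its $(x,t)$-derivatives is entire, and that $f(-z)=f(z)\sigma_1$ if $N$ is odd. Then (\ref{rec}) defines a polynomial in $\lambda$ of degree less than $N$, the vector $f$ satisfies (\ref{Lx}) and (\ref{Lt}), and $U$ solves (\ref{flow}).
\end{lemma}

\begin{proof}
We have $[f,f_x]=1+O(z^{-1})$, so $[f,f_x]=1$ and $[f,f_{xx}]=0$. Hence $f_{xx}=Qf$ with $Q=[f_{xx},f_x]$. This function is entire and equals $-k^2(1+O(z^{-1}))$. For odd $N$ it is even in $z$. This proves (\ref{Lx}).

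Put $B=-[f,f_t]$. Expanding $f_t$ in the basis $f,f_x$ and using $\partial_t[f,f_x]=0$, we get $f_t=-Bf_x+\frac12B_xf$. Moreover $B=\lambda^nG+O(z^{-1})$, where $G=g_1g_2=f_1f_2$. As a product of two solutions with Wronskian $-2ik$, the function $G$ satisfies
\[
2GG_{xx}-G_x^2-4QG^2=4k^2 .
\]
The first two terms are $O(z^{-1})$, so $G=(1-V)^{-1/2}+O(k^{-2}z^{-1})$. Since $n\le N$ and $B$ is entire, $B$ is the polynomial in (\ref{Lt}). Equation (\ref{flow}) follows from $f_{xxt}=f_{txx}$.
\end{proof}

\begin{theorem}\label{T:cauchy}
Let $N\ge3$, $1\le n\le N$ and $s>1$.
\begin{enumerate}
\item[(a)] Let $n\in\{N/2,N\}$ and $s<N/(N-2)$. For every initial value in $\cS^s$, formula (\ref{rec}) with $f$ from Proposition \ref{P:main} gives a Schwartz solution of (\ref{flow}) on $[-t_0,t_0]$. It remains in $\cS^s$, it is unique among all Schwartz solutions, and it is real if the initial value is real.
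\item[(b)] In all other cases there is a real, compactly supported initial value in $\cS^s$ for which no Schwartz solution exists, either forward or backward in time.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
We keep the notation of Proposition \ref{P:main}. The quantities $\omega_U$, $\theta$, $F$ and $M$ refer to the initial value.

\emph{Regularity.} The norm $\sum_j\tau^j\sup|\partial_x^j\cdot|/j!^s$ is submultiplicative. Hence, for any $c'>0$,
\[
|\partial_x^je^{\pm2i\omega_U}|\le\tau^{-j}j!^se^{C|k|^\gamma},\qquad |2k|^j\le C(c')^jj!^se^{c'|k|^{1/s}} .
\]
On $\partial\mathbb A$ the matrix $M$ is bounded. By (\ref{sys}) it solves a linear equation in $x$ whose coefficients obey uniform Gevrey bounds, and by induction $M$ obeys such bounds too. Together with (\ref{rdec}), this shows that all $(x,t)$-derivatives of $d(x,t)$ are bounded in $\mathcal X$, and that
\[
\|\partial_x^jd(x,t)\|\le C^{j+1}j!^s .
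\]

Fix $N$ distant points $z$ on a ray $k\in i\R$. The values of $g=pL$ at these points, and $\delta$, are bounded analytic functions of $d$ for $\|d\|<2\varepsilon_1$, with $|g_1|\ge\frac12$. By Cauchy's inequalities and the Fa\`a di Bruno formula they inherit both bounds from $d(x,t)$.

\emph{The equation.} By (\ref{f}), the entire vector $fF(0,z)^{-1}$ is smooth in $(x,t)$, uniformly on large circles. So its derivatives are entire, and the derivatives of $f$ lie in $\cW$. The bracket of two elements of $\cW$ is entire, since $\det F=-2ik$. In view of (\ref{Linf}), Lemma \ref{L:dress} applies. We obtain a solution of (\ref{flow}) with the given initial value, namely
\begin{equation}\label{Ug}
U=k^2-\Theta_x^2+i\Theta_{xx}+\frac{\partial_x^2g_1+2i\Theta_x\partial_xg_1}{g_1}.
\end{equation}
The coefficients $u_j$ are linear combinations of its values at the $N$ chosen points. So they satisfy the Gevrey bounds.

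\emph{Decay.} We call a convergence as $x\to\pm\infty$ \emph{rapid} if it is faster than any power of $1/|x|$, uniformly in $|t|\le t_0$ and $\|\delta\|\le\varepsilon_0$.

The functions $\rho_\pm e^{\mp2ikx}$ stay in a bounded set of Schwartz functions vanishing near $0$. Using $k$ as a coordinate in each sector, extend them to $D_\pm$ with $\bar\partial$-derivative $O(|\im k|^l(1+|z|)^{-l})$, where $l$ is arbitrary. The Cauchy-Green formula shows that $\cC_\mp\rho_\pm\to0$ rapidly in $L^2(\Gamma)$ as $x\to+\infty$. It also shows that $\cC\rho_\pm\to0$ rapidly on compact sets off $\Gamma$. By (\ref{L}), $L\to I$ rapidly on such sets.

For $x\to-\infty$ put $\Delta=\exp\cC\log(1-\rho_+\rho_-)$, which does not depend on $x,t,\delta$. The matrix $L\Delta^{\sigma_3}$ satisfies (\ref{L}) with the two boundary values interchanged and with $\rho_\pm$ replaced by $\rho_\pm(\Delta^+\Delta^-)^{\mp1}$. The same argument gives $L\to\Delta^{-\sigma_3}$ rapidly.

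Off $\Gamma$, differentiation of (\ref{volt}) shows that $\mu_x$ decays rapidly at both ends, and likewise for the other Jost solutions. So $M$ converges rapidly at both ends. Hence $K$ converges rapidly on a small disc in the annulus $3R/4<|z|<3R/2$. It is analytic and uniformly bounded in this annulus, so by the two-constants theorem it converges rapidly on $|z|=R$.

The fixed points of Steps 2 and 3 are Lipschitz functions of $K$. Thus $\omega_U+\delta$ and the chosen values of $g$ converge rapidly. Their derivatives are bounded, so their $x$-derivatives decay rapidly by (\ref{interp}). By (\ref{Ug}) the $u_j$ decay rapidly, and by interpolation so do all their derivatives.

\emph{Uniqueness.} By (\ref{time}) and (\ref{Wt}), any other Schwartz solution with the same initial value has the same $a_\pm$ and $\cW$ at each time. Theorem \ref{T:inv}(b) shows that the two solutions agree. Reality follows, because (\ref{flow}) is invariant under complex conjugation of the $u_j$.
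\end{proof}

\begin{proof}[Proof of (b)]
First let $n\in\{N/2,N\}$ and $s\ge N/(N-2)$. Consider any potential in $\cS$ and a sequence of its eigenvalues with $|k|\to\infty$ and $|\im k|\asymp|k|^\gamma$. Put $X=|k|^{1-\gamma}$. Then $|k|^{-1}\int_{|x|>X}|U|\,dx\to0$. By (\ref{volt}), the vector $Y$ of $\psi_\pm$ at $X$ and that of $\phi_\pm$ at $-X$ both have length $(1+o(1))e^{-X|\im k|}$. By (\ref{gron}), their lengths at $x=0$ lie between $e^{-C|k|}$ and $e^{C|k|}$. Therefore
\begin{equation}\label{norming}
\log|\beta|=O(|k|).
\end{equation}

Now take the initial value of Theorem \ref{T:sharp}. If a Schwartz solution existed up to a time $t\ne0$, then (\ref{norming}) would hold at both times. By (\ref{time}) this gives $\im\Omega=O(|k|)$ along the eigenvalues. But $\Omega$ is $k^2$ or $k^3$, so $|\im\Omega|\ge c|k|^{1+\gamma}$, a contradiction.

Next let $n\notin\{N/2,N\}$. Take $U=u_0\ge0$, a non-zero compactly supported function in $\cS^s$. Then $kb_\pm$ are entire functions of $k$ of exponential type, bounded for real $k$. They do not vanish at $k=0$, because $\int u_0\phi_\pm\,dx>0$ there. On the ray $\arg\lambda=2\pi/N$ we have $|\im\Omega|=c|k|^{1+2n/N}$ with $c>0$. If a Schwartz solution existed, (\ref{time}) and (\ref{Tder}) would force one of $kb_\pm$ to decay faster than exponentially on a half-line. This contradicts the convergence of $\int_\R(1+k^2)^{-1}\log|kb_\pm|\,dk$, which holds for every non-zero entire function of exponential type that is bounded on $\R$.
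\end{proof}

\section{Reflectionless potentials and soliton solutions}

When $r_\pm=0$, equations (\ref{sie1}) and (\ref{sie2}) become a finite linear system. For $N\ge3$ the contour $\Gamma$ has non-real rays. Near such a ray the eigenvalues can be paired as for the focusing nonlinear Schr\"odinger equation, while the potential stays real. No such ray exists for the KB system.

Let $n\in\{N/2,N\}$. Choose distinct points $\zeta_1,\dots,\zeta_J\in\Gamma\setminus\R$, numbers $\nu_j>0$ and constants $c_j\in\C\setminus\{0\}$. We require the set of triples to be invariant under
\begin{equation}\label{sym}
(\zeta,\nu,c)\mapsto(\bar\zeta,\nu,-c)\qquad\text{and, for odd }N,\qquad(\zeta,\nu,c)\mapsto(-\zeta,\nu,-\bar c).
\end{equation}
An orbit has two elements for even $N$ and four for odd $N$, and one triple in each orbit is free. Let $z_j^\pm$ be the point near $\zeta_j$ at which $k=\zeta_j^m\pm i\nu_j$, and put $d_j=z_j^+-z_j^-$. Define
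\begin{equation}\label{sol1}
g_1=1+\sum_j\frac{\alpha_j}{z-z_j^-},\qquad g_2=1+\sum_j\frac{\beta_j}{z-z_j^+},
\end{equation}
where $\alpha_j$, $\beta_j$ and $\omega\in\cP$ are to satisfy
\begin{gather}
\beta_j=d_jc_je^{2i\Theta(z_j^+)}g_1(z_j^+),\qquad \alpha_j=d_j\bar c_je^{-2i\Theta(z_j^-)}g_2(z_j^-),\label{sol2}\\
\Pi\left(e^{i\omega}g_1-e^{-i\omega}g_2\right)=0 .\label{sol3}
\end{gather}

\begin{theorem}\label{T:sol}
Given the $\zeta_j$, let $\nu=\max\nu_j$ be sufficiently small. Then for all $c_j$ and all $(x,t)\in\R^2$ the system (\ref{sol1})--(\ref{sol3}) has a unique solution with $\omega$ in a fixed small ball. Formula (\ref{Ug}) gives a real solution of (\ref{flow}) that is real-analytic and bounded on $\R^2$ and decays exponentially in $x$. It is reflectionless, and its eigenvalues are the points $z_j^\pm$.
\end{theorem}

\begin{proof}
Let $Z_j$ be the value of $c_je^{2i(kx-\Omega t)}$ at $z_j^+$. The values of $k$ at $z_j^\pm$ are complex conjugate, and so are those of $\Omega$. Thus (\ref{sol2}) reads
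\[
\beta_j=X_j(d_jP_j+\alpha_j),\qquad \alpha_j=Y_j(d_jQ_j-\beta_j),
\]
where $X_j=Z_je^{2i\omega(z_j^+)}$, $Y_j=\bar Z_je^{-2i\omega(z_j^-)}$ and
\[
P_j=1+\sum_{l\ne j}\frac{\alpha_l}{z_j^+-z_l^-},\qquad Q_j=1+\sum_{l\ne j}\frac{\beta_l}{z_j^--z_l^+}.
\]
For bounded $\omega$ we have $X_jY_j=|Z_j|^2(1+O(\nu))$. So the system is equivalent to
\begin{equation}\label{sol4}
\beta_j=d_j\frac{X_jP_j+X_jY_jQ_j}{1+X_jY_j},\qquad
\alpha_j=d_j\frac{Y_jQ_j-X_jY_jP_j}{1+X_jY_j}.
\end{equation}
The quotients of $X_j$, $Y_j$ and $X_jY_j$ by $1+X_jY_j$ are uniformly bounded. They are analytic in $\omega$, and real-analytic in $Z_j$ on the whole Riemann sphere $S^2$. Since $d_j=O(\nu)$, the system (\ref{sol4}) has a unique solution, and it is $O(\nu)$ uniformly in $Z\in(S^2)^J$.

Equation (\ref{sol3}) now has the form $\Pi\sin\omega=O(\nu)$. For odd $N$, the second symmetry in (\ref{sym}) and uniqueness give $g(-z)=g(z)\sigma_1$, so only the odd part of this equation is needed. As in Step 3 of Proposition \ref{P:main}, it has a unique small solution. Hence $\omega,\alpha_j,\beta_j$ are real-analytic functions on the compact manifold $(S^2)^J$, evaluated at $Z(x,t)$.

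The vector $f=ge^{i\Theta\sigma_3}$ satisfies
\[
\operatorname*{Res}_{z_j^+}f_2=d_jc_jf_1(z_j^+),\qquad
\operatorname*{Res}_{z_j^-}f_1=d_j\bar c_jf_2(z_j^-),\qquad f_1-f_2=O(z^m).
\]
These conditions do not involve $x$ or $t$, so the derivatives of $f$ satisfy them too. All brackets are therefore entire, and Lemma \ref{L:dress} gives a solution of (\ref{flow}). By the first symmetry in (\ref{sym}), the conditions are preserved by $f\mapsto\overline{f(\bar z)}\sigma_1$. Uniqueness shows that $f$ is fixed by this map, so $U$ is real.

The derivative $\partial_x$ acts on $(S^2)^J$ as a smooth vector field that vanishes at $(0,\dots,0)$ and $(\infty,\dots,\infty)$. The point $Z(x,t)$ approaches these two points exponentially as $x\to+\infty$ and $x\to-\infty$. By (\ref{Ug}), $U$ is bounded and decays exponentially with all its derivatives.

At $Z=0$ we have $\omega=0$ and $g=(1,1)$. So $\psi_+=f_1e^{i\Omega t}$ and $\psi_-=f_2e^{-i\Omega t}$. The functions $\psi_\pm e^{\mp ikx}$ have limits as $x\to-\infty$ also for $z\in\Gamma$. Hence $b_\pm=0$, and the limits are $a_\pm$. In this limit (\ref{sol2}) gives $g_1(z_j^+)=0$. Therefore
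\[
a_+=\frac1{a_-}=e^{i\omega(-\infty)}\prod_j\frac{z-z_j^+}{z-z_j^-},
\]
which identifies the eigenvalues.
\end{proof}

For a single orbit of (\ref{sym}) the solution depends on $x$ and $t$ only through the complex number $Z_1$. It is therefore periodic in time in the frame moving with velocity $\im\Omega(z_1^+)/\nu_1$. It is not a travelling wave, since by (\ref{time}) that would require $\Omega/k$ to be real at $z_1^+$. It is thus a breather, and several orbits give a multi-breather.

\section{Conclusions}

The Riemann-Hilbert approach to the KB spectral problem extends to every degree $N$. The single phase of \cite{IL} is replaced by $\lfloor N/2\rfloor$ phases, and they are again fixed at $\lambda=0$. Two features appear only for $N\ge3$, and both come from the non-real rays of the continuous spectrum. First, a reflected wave of size $\exp(-c|k|^{1/s})$ can be amplified by a factor $\exp(C|k|^{1-2/N})$. This produces the exact threshold $s=N/(N-2)$, both for the boundedness of the discrete spectrum and for the Cauchy problem. Second, these rays carry real breathers that never blow up.

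Several questions remain open. The general solution of Theorem \ref{T:cauchy} is local in time, and we have no criterion for its global existence. We have not described the range of the scattering map. The breathers are constructed only for eigenvalues close to $\Gamma$, and their phases are given by a convergent iteration rather than in closed form.

\end{document}
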